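\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\F}{\mathsf{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}

\title{The epimorphism problem for hyperbolic groups and their products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a finitely generated subgroup of a direct product of hyperbolic groups, and suppose that $P$ contains $F_2\times F_2$. We prove that no algorithm decides which torsion-free $C'(\frac16)$ groups map onto $P$. The same holds for any product of two finitely generated groups with non-elementary hyperbolic quotients, and for some groups $P$ that are themselves hyperbolic. We also solve the epimorphism problem for all virtually abelian targets. It follows that, for $Q$ hyperbolic and $m\geq 2$, the existence of an epimorphism onto $Q^m$ is decidable if and only if $Q$ is virtually cyclic.
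\end{abstract}
\maketitle

\section{Introduction}

The \emph{epimorphism problem} for a group $P$ asks whether the group given by an input finite presentation maps onto $P$. When the target is also part of the input, the problem is undecidable for nilpotent groups by Remeslennikov \cite{Rem}, and for hyperbolic groups because their rank cannot be computed \cite{BMS}. On the other hand, Razborov's work \cite{Raz} solves it for free targets. Friedl--L\"oh \cite{FL} solved it for virtually cyclic targets and for products of an abelian group with a finite group. Elder--Shen--Wei{\ss} \cite{ESW} treated further virtually abelian targets.

The closest earlier work is that of Tsouvalas \cite{Ts}. He proved that the problem is undecidable for $Q^m$, $m\geq2$, even among $C'(\frac16)$ groups, when $Q$ is finitely presented, is virtually residually solvable, maps onto the free group $F_2$, and its non-cyclic free subgroups have trivial centralizers \cite[Thm.~1.1]{Ts}. For arbitrary finitely presented inputs, he also treated all torsion-free hyperbolic $Q$ that map onto $F_2$ \cite[Thm.~1.2]{Ts}. Finally, he obtained undecidability for certain fiber products \cite[Thm.~1.3]{Ts}.

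In this article we prove one theorem which contains these three and requires no residual property, no condition on centralizers or torsion, and no free quotient. We write $\mathsf{Epi}(G,P)$ for the set of epimorphisms $G\to P$. A subgroup of a hyperbolic group is \emph{elementary} if it is virtually cyclic (possibly finite).

\begin{theorem}\label{main}
Let $P$ be a finitely generated, recursively presented group and $N$ a finitely generated, possibly trivial, normal subgroup. Suppose that $P/N$ has two commuting normal subgroups, each of which has non-elementary image under some homomorphism from $P/N$ to a hyperbolic group. Then there is a recursive sequence of finite presentations $\Gamma_n=\langle Z\ |\ \mathcal R_n\rangle$, with $Z$ and $|\mathcal R_n|$ independent of $n$, such that:
\begin{enumerate}
\item each $\Gamma_n$ is a torsion-free hyperbolic $C'(\frac16)$ group;
\item $\{n\in\mathbb N:\mathsf{Epi}(\Gamma_n,P)\neq\emptyset\}$ is recursively enumerable and not recursive.
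\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
For each of the following groups $P$, no algorithm decides whether a torsion-free $C'(\frac16)$ group maps onto $P$.
\begin{enumerate}
\item Any direct product $Q_1\times\cdots\times Q_m$ of finitely generated groups, at least two of which admit a homomorphism to a hyperbolic group with non-elementary image.
\item Any finitely generated subgroup of a finite direct product of hyperbolic groups which contains $F_2\times F_2$.
\item Any hyperbolic group that maps onto $F_2\times F_2$ with finitely generated kernel.
\end{enumerate}
\end{corollary}

Part (1) covers products of arbitrary non-elementary hyperbolic groups, including those with property (T). Part (2) covers the fiber products of \cite{Ts}. The groups in (3) exist by the Rips construction \cite{Rips}, and can be chosen torsion-free and $C'(\frac16)$. Thus the epimorphism problem is undecidable already for one fixed hyperbolic target.

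Our second result settles the virtually abelian case, which was left open in \cite{FL}.

\begin{theorem}\label{vab}
There is an algorithm which, given finite presentations of a group $G$ and of a virtually abelian group $V$, decides whether $G$ maps onto $V$.
\end{theorem}

Products of elementary groups are virtually abelian, so we obtain the following.

\begin{corollary}\label{dich}
The epimorphism problem for a finite direct product of hyperbolic groups is decidable if all factors are elementary, and undecidable if at least two are non-elementary. In particular, for $Q$ hyperbolic and $m\geq2$, the problem for $Q^m$ is decidable if and only if $Q$ is elementary.
\end{corollary}

With exactly one non-elementary factor both behaviors occur, by \cite{Raz} and Corollary \ref{cor}(3); we do not classify this case. Finite generation of $N$ cannot be dropped from Theorem \ref{main}, since $F_4$ maps onto $F_2\times F_2$. Moreover, Corollary \ref{cor}(1) is false with ``acylindrically hyperbolic'' in place of ``hyperbolic'' (Remark \ref{sharp}). We do not know whether that version holds for finitely presented factors.

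As in \cite{Ts}, the proof combines fiber products, whose use in decision problems goes back to Mihailova and Miller (see \cite{Mil}), with a Rips construction. In place of the hypotheses of \cite{Ts} we use the equational Noetherianity of hyperbolic groups and Miller's idea \cite{Mil81} of encoding a recursively inseparable pair of sets in a group.

\section{Rips's construction}

We write $\F(X)$ for the free group on $X$ and $\ncl{\Sigma}$ for a normal closure. A homomorphism \emph{kills} the subsets of its kernel. The following is due to Sela \cite{Sela} in the torsion-free case and to Reinfeldt--Weidmann \cite{RW} in general.

\begin{theorem}\label{EN}
Let $H$ be hyperbolic and $X$ finite. Every subset $\Sigma\subset\F(X)$ has a finite subset $\Sigma_0$ such that any homomorphism $\F(X)\to H$ killing $\Sigma_0$ kills $\Sigma$.
\end{theorem}

We then say that $\Sigma_0$ is \emph{$H$-equivalent} to $\Sigma$. The next proposition is the analogue of \cite[Prop.~2.1]{Ts} for hyperbolic targets. Noetherianity is used in a similar way for linear targets in \cite[Thm.~3.1]{BO} and \cite[\S2]{Ts}.

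\begin{proposition}\label{rips}
For every hyperbolic group $H$ there are $k\in\mathbb N$ and an algorithm which, from a finite presentation $W=\langle X\ |\ \mathcal R\rangle$, produces a torsion-free hyperbolic $C'(\frac16)$ group $\Gamma_W=\langle X\sqcup\{x,y\}\ |\ \mathcal R_W\rangle$, with $|\mathcal R_W|=|\mathcal R|+4|X|+k$, and an epimorphism $\Gamma_W\to W$ through which every homomorphism $\Gamma_W\to H$ factors.
\end{proposition}

\begin{proof}
Put $v(m)=xy^{m+1}xy^{m+2}\cdots xy^{2m}$. Enumerate the non-trivial homomorphisms $\phi_1,\phi_2,\ldots$ from $\F(\{x,y\})$ to $H$, and let $m_j=100\cdot3^j$. Since $\phi_j$ cannot kill all of $v(m_j)$, $xv(m_j)$ and $yv(m_j)$, there is $b_j\in\{1,x,y\}$ with $\phi_j(b_jv(m_j))\neq1$. By Theorem \ref{EN} there is $k$ such that only the trivial homomorphism kills the words $b_jv(m_j)$, $j\leq k$. These $k$ words are built into the algorithm, and we discard the later ones.

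Given $W$, let $b_{k+1},\ldots,b_l$ list the freely reduced relators of $W$ and the words $g^{\varepsilon}xg^{-\varepsilon}$, $g^{\varepsilon}yg^{-\varepsilon}$ for $g\in X$, $\varepsilon=\pm1$. For $j>k$ put $m_j=\max\{100,3m_{j-1},|b_j|\}$. Let $\mathcal R_W$ consist of the cyclically reduced words $r_j=b_jv(m_j)$, $j\leq l$. Then $\langle x,y\rangle$ is normal in $\Gamma_W$ with quotient $W$, and every homomorphism $\Gamma_W\to H$ kills it.

For $m_j<e<2m_j$, the word $xy^ex$ occurs exactly once in the cyclic words $r_1^{\pm1},\ldots,r_l^{\pm1}$. So $r_j$ is not a proper power, and no piece of $r_j$ contains such a word. Hence a piece of $r_j$ has length at most $5m_j+2+|b_j|\leq7m_j$, whereas $|r_j|>m_j^2\geq100m_j$. Thus $C'(\frac16)$ holds, and $\Gamma_W$ is hyperbolic and torsion-free \cite[Ch.~V]{LS}.
\end{proof}

\section{Proof of the Theorems}

\subsection{Homomorphisms to a hyperbolic group}
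Fix a hyperbolic group $H$. A non-elementary subgroup $V\subset H$ has finite centralizer and normalizes a unique maximal finite subgroup $E(V)$ of $H$ \cite{Ol}. Call $V$ \emph{suitable} if it is non-elementary and $E(V)=1$, and call a homomorphism to $H$ suitable if its image is. A non-trivial normal subgroup $V'$ of a suitable subgroup $V$ is infinite, hence non-elementary, and $V$ normalizes its finite centralizer. Therefore
\begin{equation}\label{cent}
1\neq V'\lhd V,\quad V\text{ suitable}\quad\Longrightarrow\quad V'\text{ is non-elementary and }C_H(V')=1.
\end{equation}
In particular, if a suitable homomorphism kills $[A,B]$, where $A$ and $B$ are normal subgroups of its domain, then it kills $A$ or $B$.

Let $G$ be a finitely generated group. We use the following variant of the language of algebraic geometry over groups \cite{BMR}.
\begin{itemize}
\item A subgroup of $G$ is \emph{closed} if it is an intersection of kernels of suitable homomorphisms $G\to H$. The empty intersection is $G$.
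\item A normal subgroup $\p$ is \emph{prime} if, for every finite $\Omega\subset G\smallsetminus\p$, some suitable homomorphism kills $\p$ and no element of $\Omega$.
\item A prime $\p$ is \emph{isolated} if it differs from the intersection $\p^+$ of all primes strictly containing it.
\item A prime is \emph{distinguished} if all primes strictly contained in it are isolated.
\end{itemize}
Primes are closed, and kernels of suitable homomorphisms are prime. Whether $\p$ is prime depends only on the group $G/\p$.

\begin{lemma}\label{primes}
\begin{enumerate}
\item Closed subgroups of $G$ satisfy the ascending chain condition.
\item If $A,B\lhd G$ and a prime contains $[A,B]$, in particular if it contains $A\cap B$, then it contains $A$ or $B$.
\item Among the primes containing a given subset of $G$ there are finitely many minimal ones, and each such prime contains a minimal one.
\item $G$ has only finitely many distinguished primes.
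\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Theorem \ref{EN} to the union of the chain, lifted to a free group. Part (2) follows from \eqref{cent}.

Suppose that $\fa$ is closed and not prime, as witnessed by a finite set $\Omega$. Then $\fa$ is the intersection of the closures of the sets $\fa\cup\{g\}$, $g\in\Omega$, which are all strictly larger than $\fa$. By (1), every closed subgroup is therefore a finite intersection of primes. Applying this to the closure of the given subset, and using (2), we get (3).

If (4) fails, then by (3) some prime lies in infinitely many distinguished primes. By (1) there is a maximal such prime $\q$. It is isolated, and infinitely many distinguished primes contain $\q^+$. By (3), infinitely many of them contain one and the same prime $\q'\supset\q^+$. This contradicts maximality.
\end{proof}

We need the following standard consequence of the Rips machine. The limiting action on a real tree is described in \cite[\S1]{RW}, and the splitting comes from \cite[\S5]{Gui}.

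\begin{theorem}\label{split}
Let $L$ be finitely generated and not virtually abelian. Suppose that there are pairwise non-conjugate homomorphisms $\phi_j:L\to H$, $j\in\mathbb N$, such that each non-trivial element is killed by only finitely many of them. Then $L$ splits non-trivially, as an amalgam or HNN extension, over a virtually abelian subgroup.
\end{theorem}

\begin{lemma}\label{limit}
Let $\p$ be a prime of $G$ and $L=G/\p$.
\begin{enumerate}
\item $L$ is acylindrically hyperbolic, it has no non-trivial finite normal subgroup, and its finite subgroups embed in $H$.
\item If $\p$ is not isolated and $1\neq M\lhd L$ is finitely generated, then $L/M$ is amenable.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\p$ is isolated, a suitable homomorphism that kills $\p$ but not $\p^+$ has kernel $\p$. Then $L$ is a suitable subgroup of $H$ and (1) holds.

Suppose that $\p$ is not isolated, and let $\Omega\subset L\smallsetminus\{1\}$ be finite. By Lemma \ref{primes}(2), some $g\neq1$ lies in the normal closure of each element of $\Omega$. Since $\p^+=\p$, some non-injective suitable homomorphism $L\to H$ does not kill $g$, and so it kills no element of $\Omega$. We thus obtain non-injective suitable homomorphisms $\phi_j:L\to H$ such that each non-trivial element is killed by only finitely many. After passing to a subsequence their kernels are distinct, so they are pairwise non-conjugate.

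Torsion subgroups of $H$ are finite of bounded order. Hence torsion subgroups of $L$ are finite and embed in $H$. By \eqref{cent}, every non-trivial normal subgroup of $L$ is non-amenable. By Theorem \ref{split}, $L$ acts minimally on a tree $\mathcal T$ with one orbit of edges and a virtually abelian edge stabilizer $A$. It fixes no end, since otherwise it would be amenable.

Suppose that $A\cap gAg^{-1}$ is infinite for every $g$ in a finite generating set of $L$. Each of these intersections contains an element of infinite order, whose image under $\phi_j$ has infinite order for large $j$. Then $\phi_j(A)$ is infinite and virtually cyclic, and every $\phi_j(g)$ preserves its two limit points in $\partial H$. This is impossible, as $\phi_j(L)$ is non-elementary. So some finite segment of $\mathcal T$ has finite pointwise stabilizer. A non-virtually cyclic group with such a minimal action, fixing no end, is acylindrically hyperbolic \cite[Thm.~2.1]{MO15}. This proves (1).

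In (2), if $M$ fixed a vertex it would fix $\mathcal T$, by normality and minimality, and so lie in $A$. As $M$ is non-amenable, this does not happen. Thus $M$ has a unique minimal invariant subtree, on which it acts cocompactly. This subtree is $L$-invariant, so it equals $\mathcal T$. Therefore $M\backslash L/A$ is finite, and the image of $A$ has finite index in $L/M$.
\end{proof}

\subsection{Undecidability}
Fix disjoint recursively enumerable sets $I_0,I_1\subset\mathbb N$ such that no recursive set contains one and avoids the other. The next lemma follows Miller \cite{Mil81}.

\begin{lemma}\label{miller}
There are a torsion-free finitely presented group $U_0$, a word $\omega\neq_{U_0}1$, and a recursive sequence of words $\omega_n$ such that $\omega_n=_{U_0}1$ for $n\in I_0$ and $\omega_n=_{U_0}\omega$ for $n\in I_1$.
\end{lemma}

\begin{proof}
These relations, on the generators $\omega,\omega_0,\omega_1,\ldots$, form a recursively enumerable presentation of a free group in which $\omega\neq1$. A torsion-free group with such a presentation embeds effectively in a torsion-free finitely presented group \cite[Thm.~2.2]{Chi}.
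\end{proof}

We use Hull's small cancellation theory \cite{Hull} in the following form, where $\hookrightarrow_h$ denotes a hyperbolically embedded family.

\begin{theorem}\label{hull}
\begin{enumerate}
\item Let $L$ be acylindrically hyperbolic, without non-trivial finite normal subgroups. Every non-trivial normal subgroup of $L$ contains elements $h,h'$ of infinite order with $\{\langle h\rangle,\langle h'\rangle\}\hookrightarrow_h L$.
\item Let $\{\langle h_1\rangle,\ldots,\langle h_k\rangle\}\hookrightarrow_h G$ be a family of $k\geq2$ infinite cyclic subgroups. Let $t\in G$ and let $\Omega\subset G$ be finite. There is $w\in\langle h_1,h_2\rangle$ such that the map $G\to G/\ncl{t^{-1}w}$ is injective on $\Omega$ and on each $\langle h_i\rangle$, the images of the $\langle h_i\rangle$ form a hyperbolically embedded family, and every element of finite order in the quotient lifts to an element of finite order.
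\end{enumerate}
\end{theorem}

Part (1) is \cite[Cor.~5.7]{Hull} together with \cite[Lem.~3.23]{CIOS}. Part (2) is given by \cite[Lem.~4.4, Lem.~4.9, Prop.~5.3]{Hull}, as combined in the proof of \cite[Thm.~7.1]{Hull}; see also \cite[Prop.~3.3]{MO19} and \cite[Thm.~3.1]{FS}.

\begin{corollary}\label{sc}
For $i=1,2,3$, let $L_i$ be as in Theorem \ref{hull}(1) and let $1\neq M_i\lhd L_i$. Let $T$ and $\Omega$ be finite subsets of $\Pi=L_1*L_2*L_3$. There are $m_{t,i}\in M_i$ such that
$$\gamma:\Pi\to C=\Pi/\ncl{t^{-1}m_{t,i}:t\in T,\ i=1,2,3}$$
is injective on $\Omega$, and every element of finite order in $C$ lifts to one in $\Pi$.
\end{corollary}

\begin{proof}
Theorem \ref{hull}(1) gives two cyclic subgroups of each $M_i$. The six together are hyperbolically embedded in $\Pi$ by \cite[Lem.~4.7]{MO19}. Apply Theorem \ref{hull}(2) once for each pair $(t,i)$.
\end{proof}

\subsection{A subgroup that does not map onto $P$}\label{sub}
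Let $P$ and $N$ be as in Theorem \ref{main}. Let $K_1,K_2\supset N$ be the preimages in $P$ of the two commuting subgroups, so that $[K_1,K_2]\subset N$. There are homomorphisms $\rho_i:P\to H_i$ to hyperbolic groups, killing $N$, such that $\rho_1(K_2)$ and $\rho_2(K_1)$ are non-elementary.

The normalizer of $E(\rho_i(P))$ in $H_i$ contains its centralizer with finite index, so it is quasiconvex and hence hyperbolic. Replacing $H_i$ by the quotient of this normalizer by $E(\rho_i(P))$, we may assume that $\rho_i$ is suitable. It remains suitable as a map to $H:=H_1*H_2$, because a non-trivial finite subgroup of $H$ fixes exactly one vertex of the Bass--Serre tree. We fix this $H$. By \eqref{cent}, $\rho_i(K_i)=1$.

Let $R$ be the intersection of the kernels of all suitable homomorphisms $P\to H$.

\begin{proposition}\label{key}
There are a finitely generated subgroup $S\subset P$ and a recursive sequence of words $w_n$, representing elements of $K_2$, such that:
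\begin{enumerate}
\item $N\subset S$ and $SK_1=SK_2=P$;
\item $w_n\in S$ for $n\in I_0$, and $\langle S,w_n\rangle=P$ for $n\in I_1$;
\item $S$ does not map onto $P/R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a prime $\p_i\subset\ker\rho_i$ which is minimal among the primes containing $K_i$. Let $\lambda_i:P\to L_i:=P/\p_i$ be the projection. The normal subgroups $M_1=\lambda_1(K_2)$ and $M_2=\lambda_2(K_1)$ are non-trivial.

By Lemma \ref{primes}(4), the groups $P/\p\p'$, with $\p$ and $\p'$ distinguished, form a finite list $D_1,\ldots,D_r$. Choose distinct prime numbers $p_0,\ldots,p_r$ that are not orders of elements of $H$. Let $q$ be the product of $p_0$ and of those $p_j$, $j\geq1$, for which $D_j$ has no element of order $p_j$. Put $L_3=U:=U_0*\mathbb Z/q$, fix a finite presentation of $U$, and let $M_3$ be the normal closure of $\omega$ in $U$.

Let $T\subset\Pi=L_1*L_2*U$ consist of the generators of $U$ and the elements $\lambda_1(g)^{-1}\lambda_2(g)$, for $g$ in a finite generating set of $P$. By Lemma \ref{limit}(1) we may apply Corollary \ref{sc}, with $\Omega=\mathbb Z/q$, to obtain $\gamma:\Pi\to C$. The group $C$ has an element of order $p_j$ exactly when $p_j$ divides $q$. Hence
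\begin{equation}\label{noniso}
C\text{ is not isomorphic to any of }L_1,\ L_2,\ D_1,\ldots,D_r.
\end{equation}
The natural map $\delta:\Pi\to P/\p_1\p_2$ that kills $U$ also kills $T$ and each $M_i$. So it factors through $\gamma$. Put
$$\alpha_i=\gamma\lambda_i:P\to C,\qquad S^*=\{g\in P:\alpha_1(g)=\alpha_2(g)\}.$$
We have $\alpha_i(\p_i)=1$ and $\gamma(T)\subset\alpha_1(K_2)\cap\alpha_2(K_1)$. Since $\Pi$ is generated by $T$ and either $L_1$ or $L_2$, both $\alpha_i$ are onto. Choose a homomorphism $\ell$ from the free group on the generators of $U$ to $K_2$ such that $\alpha_1\ell$ agrees with $\gamma$ on these generators. Set $a=\ell(\omega)$ and $w_n=\ell(\omega_n)$.

\begin{claim}\label{S}
Some finitely generated subgroup $S\subset S^*$ has the following properties.
\begin{enumerate}
\item[(a)] $N\subset S$ and $SK_1=SK_2=P$.
\item[(b)] $S\cap K_2\not\subset\p_1$ and $S\cap K_1\not\subset\p_2$.
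\item[(c)] $S$ contains the images under $\ell$ of the relators of $U$, and $\langle S,a\rangle=P$.
\item[(d)] $S/(S\cap\p_1)(S\cap\p_2)\cong C$.
\end{enumerate}
\end{claim}

\begin{proof}
We first check (a)--(d) for $S^*$.

(a) Both $\alpha_i$ kill $N$. For each chosen generator $g$ of $P$ there is $k\in K_2$ with $\alpha_1(k)=\alpha_1(g)^{-1}\alpha_2(g)$, and then $gk\in S^*$. So $S^*K_2=P$, and likewise $S^*K_1=P$. Note that
\begin{equation}\label{normal}
S'\cap K_2\lhd P\quad\text{for every subgroup $S'$ satisfying (a),}
\end{equation}
because $S'$ normalizes $S'\cap K_2$ and $[K_1,K_2]\subset N\subset S'\cap K_2$.

(b) By \eqref{noniso}, the epimorphism $L_1\to C$ has non-trivial kernel. This kernel meets $M_1$ non-trivially by Lemma \ref{primes}(2). So there is $k\in K_2\smallsetminus\p_1$ with $\alpha_1(k)=1=\alpha_2(k)$. The other assertion is symmetric.

(c) The images of the relators lie in $K_2\cap\ker\alpha_1\subset S^*$. By \eqref{normal}, $K:=\langle S^*,a\rangle\cap K_2$ is normal in $P$. So $\alpha_1(K)$ is a normal subgroup of $C$ containing $\gamma(\omega)$. It therefore contains $\gamma(M_3)$, and hence $\gamma(T)$. It follows that $\alpha_1$ and $\alpha_2$ agree modulo $\alpha_1(K)$, whence $\alpha_1(K_2)\subset\alpha_1(K)$. As $K_2\cap\ker\alpha_1\subset K$, we get $K=K_2$. Thus $\langle S^*,a\rangle=P$.

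(d) By (a), $\alpha_1$ maps $S^*$ onto $C$, and it kills both subgroups $S^*\cap\p_i$. Let $g\in S^*$ with $\alpha_1(g)=1$. Since $\delta$ factors through $\gamma$, we can write $g=g_1g_2$ with $g_i\in\p_i$. Then $\alpha_1(g_2)=1=\alpha_2(g_2)$. So $g_2$, and hence also $g_1$, lies in $S^*$.

Since $P$ and $N$ are finitely generated, (a)--(c) hold for every subgroup of $S^*$ containing a certain finite set. If $S\subset S^*$ satisfies (a), then $S/(S\cap\p_i)\cong L_i$, and so
$$S/(S\cap\p_1)(S\cap\p_2)\cong(L_1*L_2)/\ncl{\lambda_1(s)^{-1}\lambda_2(s):s\in S}.$$
For $S=S^*$, the proof of (d) shows that the normal subgroup on the right is the kernel of $\gamma|_{L_1*L_2}$. This kernel is finitely normally generated, because $U$ is finitely presented and the relations $t=m_{t,1}$ eliminate its generators. So finitely many $s\in S^*$ suffice for (d) as well.
\end{proof}

Fix such an $S$. Then (1) holds. By (c) and \eqref{normal}, $\ell$ sends every word that is trivial in $U$ into $S$. So $w_n\in S$ for $n\in I_0$ and $a^{-1}w_n\in S$ for $n\in I_1$, which gives (2). For (3) we need two more claims.

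\begin{claim}\label{ext}
Every suitable homomorphism $\phi:S\to H$ extends to a suitable homomorphism $P\to H$.
\end{claim}

\begin{proof}
Any extension is suitable. If $\phi(N)=1$, then $\phi$ kills $[S\cap K_1,S\cap K_2]$, so it kills some $S\cap K_i$. It then extends through $P/K_i\cong S/(S\cap K_i)$.

Suppose that $\phi(N)\neq1$, and consider the subgroup
$$P_\phi=\{g\in P:\text{ there is }h\in H\text{ with }\phi(gyg^{-1})=h\phi(y)h^{-1}\text{ for all }y\in N\}.$$
It contains $S$. By \eqref{cent} the element $h$ is unique, so $g\mapsto h$ is a homomorphism $P_\phi\to H$ extending $\phi$. Membership in $P_\phi$ is decidable. Indeed, given a word $g$, we can rewrite the $g$-conjugates of the finitely many generators of $N$ as words in those generators. It then remains to test two finite lists in $H$ for simultaneous conjugacy, which is decidable \cite{BH}. If $P_\phi\neq P$, then by (2) the recursive set $\{n:w_n\in P_\phi\}$ contains $I_0$ and avoids $I_1$. Hence $P_\phi=P$.
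\end{proof}

\begin{claim}\label{dist}
$S\cap\p_1$ and $S\cap\p_2$ are distinguished primes of $S$.
\end{claim}

\begin{proof}
They are prime because $S/(S\cap\p_i)\cong L_i$. Let $\q\subset S\cap\p_1$ be a non-isolated prime of $S$. The group $S/\q N$ maps onto $L_1$, which is not amenable. As $N$ is finitely generated, Lemma \ref{limit}(2) gives $N\subset\q$. So $\q$ contains $S\cap K_1$ or $S\cap K_2$, and by (b) it contains $S\cap K_1$. Under the isomorphism $S/(S\cap K_1)\cong P/K_1$, it corresponds to a prime of $P$ between $K_1$ and $\p_1$. By the minimality of $\p_1$, we have $\q=S\cap\p_1$. The case of $\p_2$ is the same.
\end{proof}

Suppose now that $f:S\to P/R$ is onto. For a closed subgroup $\fa$ of $P$, the subgroup $f^{-1}(\fa/R)$ is closed in $S$. Let $\tau(\fa)$ be its closure in $P$. By Claim \ref{ext},
$$\tau(\fa)\cap S=f^{-1}(\fa/R),$$
so $\tau$ preserves strict inclusions. We have $R\subset\tau(R)$. If this inclusion were strict, then so would be every inclusion in $R\subset\tau(R)\subset\tau^2(R)\subset\cdots$, contrary to Lemma \ref{primes}(1). Thus $\tau(R)=R$ and $\ker f=S\cap R$.

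By Claim \ref{ext} again, every prime of $S$ contains $\ker f$, while every prime of $P$ contains $R$. The isomorphism $S/\ker f\cong P/R$ therefore matches the distinguished primes of $S$ with those of $P$. By Claim \ref{dist} and (d), $C$ is isomorphic to some $D_j$. This contradicts \eqref{noniso} and proves (3).
\end{proof}

\subsection{Undecidability of detecting epimorphisms onto $P$}
We now replace the subgroups $\langle S,w_n\rangle$ by finitely presented groups. The presentations are modeled on those of \cite[Lem.~3.1]{Ts}.

\begin{proof}[Proof of Theorem \ref{main}]
Choose finite generating sets $Y$ of $N$ and $X\supset Y$ of $S$, and let $\theta:\F(X)\to S$ be the natural map. Since $SK_1=P$, substitution in $w_n$ computes a word $u_n\in\F(X)$ with $\theta(u_n)^{-1}w_n\in K_1$. Let $\Phi=\F(X\sqcup\{z_1,z_2\})$, and extend $\theta$ to $\theta_n:\Phi\to P$ by
$$\theta_n(z_1)=\theta(u_n)^{-1}w_n\in K_1,\qquad\theta_n(z_2)=w_n\in K_2.$$
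Let $A_i$ be the normal closure in $\Phi$ of $\{z_i\}\cup\theta^{-1}(K_i)$, so that $\theta_n(A_i)\subset K_i$. By Theorem \ref{EN}, choose finite $H$-equivalent subsets $\mathcal Q\subset\ker\theta$ and $\mathcal C\subset[A_1,A_2]$. Put
$$\mathcal C'=\mathcal C\cup\{z_2^{\varepsilon}yz_2^{-\varepsilon}:y\in Y,\ \varepsilon=\pm1\}.$$
These sets do not depend on $n$. For $c\in\mathcal C'$ we have $\theta_n(c)\in N$. As $P$ is recursively presented, we can compute a word $\nu_{n,c}\in\F(Y)$ with $\theta(\nu_{n,c})=\theta_n(c)$. Define
$$W_n=\big\langle X,z_1,z_2\ \big|\ \mathcal Q,\ \ z_2=u_nz_1,\ \ c=\nu_{n,c}\ (c\in\mathcal C')\big\rangle.$$
The map $\theta_n$ induces an epimorphism $W_n\to\langle S,w_n\rangle$.

\begin{claim}\label{factor}
If $n\in I_0$, every suitable $\phi:W_n\to H$ factors through $\theta_n:W_n\to S$.
\end{claim}

\begin{proof}
View $\phi$ as a map on $\Phi$. It kills $\mathcal Q$, so $\phi|_{\F(X)}=\psi\theta$ for some $\psi:S\to H$. By the relation $z_2=u_nz_1$, it suffices to show that $\phi(z_i)=\psi\theta_n(z_i)$ for one value of $i$. The relations also show that $\psi(N)$ is normal in $\phi(\Phi)$, and that $\phi(z_2)$ and $\psi(w_n)$ act on it in the same way. If $\psi(N)\neq1$, then $\phi(z_2)=\psi(w_n)$ by \eqref{cent}.

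If $\psi(N)=1$, then $\phi$ kills $\mathcal C$, hence $[A_1,A_2]$, hence some $A_i$. Thus $\phi(z_i)=1$ and $\psi(S\cap K_i)=1$. Since $\theta_n(z_i)\in S\cap K_i$, we get $\phi(z_i)=\psi\theta_n(z_i)$.
\end{proof}

Let $\Gamma_n=\Gamma_{W_n}$ be given by Proposition \ref{rips}. This is a recursive sequence of torsion-free hyperbolic $C'(\frac16)$ groups, with fixed generators and a fixed number of relators. If $n\in I_1$, then $\Gamma_n$ maps onto $\langle S,w_n\rangle=P$.

Let $n\in I_0$, and suppose that $f:\Gamma_n\to P/R$ is onto. For every suitable $\phi:P/R\to H$, the map $\phi f$ is suitable. By Proposition \ref{rips} and Claim \ref{factor}, it factors through $\Gamma_n\to W_n\to S$. These maps $\phi$ separate the points of $P/R$, so $f$ itself factors through $S$. This contradicts Proposition \ref{key}(3). We have shown that
\begin{equation}\label{sep}
\mathsf{Epi}(\Gamma_n,P)\neq\emptyset\ \text{ for }n\in I_1,\qquad\mathsf{Epi}(\Gamma_n,P/R)=\emptyset\ \text{ for }n\in I_0.
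\end{equation}
So $\{n:\mathsf{Epi}(\Gamma_n,P)\neq\emptyset\}$ contains $I_1$ and avoids $I_0$, and is not recursive. It is recursively enumerable because $P$ is finitely generated and recursively presented.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) If the $Q_j$ are recursively presented, apply Theorem \ref{main} with $N=1$. In general, renumber the factors and choose $H$ as in \S\ref{sub}, so that $Q_1$ and $Q_2$ have suitable homomorphisms to $H$. By Theorem \ref{EN}, each $Q_j$ is a quotient of a finitely presented group $\widetilde Q_j$ all of whose homomorphisms to $H$ factor through $Q_j$. Run the proof of Theorem \ref{main} with this $H$ for $\widetilde P=\prod_j\widetilde Q_j$. There are epimorphisms $\widetilde P\to\prod_jQ_j\to\widetilde P/R$, so \eqref{sep} gives the result.

(2) Let $F'\times F''\subset P\subset H_1\times\cdots\times H_m$, with $F'$ and $F''$ free of rank $2$. Let $J'$ be the set of $j$ for which the projection to $H_j$ is injective on $F'$, and let $J''$ be its complement. For $j\in J'$, the image of $F''$ in $H_j$ is finite. Consider the commuting normal subgroups
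$$K'=P\cap\prod_{j\in J'}H_j,\qquad K''=P\cap\prod_{j\in J''}H_j.$$
Each of $F'\cap K'$ and $F''\cap K''$ is a finite intersection of non-trivial normal subgroups of a free group of rank $2$, so it is non-abelian free. Hence each of $K'$ and $K''$ has a non-elementary projection to some $H_j$. As $P$ has solvable word problem, Theorem \ref{main} applies with $N=1$.

(3) Apply Theorem \ref{main} with $N$ the kernel.
\end{proof}

\begin{rmk}\label{sharp}
There is a finitely generated acylindrically hyperbolic group $Q$ such that every non-elementary hyperbolic group $\Gamma$ maps onto $Q\times Q$. A torsion-free hyperbolic group then maps onto $Q\times Q$ if and only if it is non-abelian, which is decidable.

Indeed, we may assume that $\Gamma$ has no non-trivial finite normal subgroup. It has a proper non-elementary hyperbolic quotient $\Gamma/M$ \cite{Ol}. Applying Theorem \ref{hull} to $M$ and the generators of $\Gamma$, we get an acylindrically hyperbolic quotient $\Gamma/M'$ with $MM'=\Gamma$. So $\Gamma$ maps onto $\Gamma/M\times\Gamma/M'$. By Minasyan--Osin \cite[Thm.~1.1]{MO19}, the countably many factors obtained in this way have a common finitely generated acylindrically hyperbolic quotient $Q$.
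\end{rmk}

\subsection{Virtually abelian targets}
We need the classical effective form of the Jordan--Zassenhaus theorem, and recall its proof.

\begin{lemma}\label{JZ}
Every finite subgroup of $\mathsf{GL}_k(\mathbb Z)$ is conjugate in $\mathsf{GL}_k(\mathbb Z)$ to a subgroup whose matrix entries are bounded by a computable function of $k$.
\end{lemma}

\begin{proof}
By Hermite reduction, a conjugate of the subgroup preserves a norm $|\Delta Bv|$, where $B$ is upper unitriangular with off-diagonal entries in $[-\frac12,\frac12]$, and $\Delta=\mathrm{diag}(d_1,\ldots,d_k)$ with $0<d_i\leq2d_{i+1}$. For $g$ in this conjugate, $O=\Delta BgB^{-1}\Delta^{-1}$ is orthogonal. The first $i$ basis vectors have norm at most $2^kd_i$, and integer vectors outside their span have norm at least $2^{-k}d_{i+1}$. So if $d_{i+1}>4^kd_i$, then $O$ preserves this span and its orthogonal complement. Hence $O_{ij}\neq0$ implies $d_j/d_i\leq4^{k^2}$. This bounds the entries $O_{ij}d_j/d_i$ of $BgB^{-1}$, and thus those of $g$.
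\end{proof}

\begin{proof}[Proof of Theorem \ref{vab}]
By enumerating finite-index subgroups and Tietze transformations, find a finite-index normal subgroup $M\cong\mathbb Z^d$ of $V$. Put $\Theta=V/M$ and $e=|\Theta|$. List the finitely many epimorphisms $\pi:G\to\Theta$. For each, let $G_\pi$ be the quotient of $G$ obtained by replacing $\ker\pi$ with its maximal torsion-free abelian quotient $\Lambda\cong\mathbb Z^{d+k}$. We can compute $k$ and a finite presentation of $G_\pi$. Every epimorphism $G\to V$ lifts some $\pi$ with $k\geq0$, and factors through an epimorphism $f:G_\pi\to V$.

\begin{claim}\label{embed}
If such an $f$ exists, then for some $\sigma:\Theta\to\mathsf{GL}_k(\mathbb Z)$ the group $G_\pi$ is isomorphic to a subgroup of index $e^{k+1}$ in $V\times(\mathbb Z^k\rtimes_\sigma\Theta)$ which projects onto $V$.
\end{claim}

\begin{proof}
The kernel $\Lambda_0$ of $f$ is a $\Theta$-submodule of $\Lambda$ with $\Lambda/\Lambda_0\cong M$. So $\Lambda_0\cong\mathbb Z^k$, and there is a retraction of abelian groups $r:\Lambda\to\Lambda_0$. Let $c:G_\pi\to\Lambda_0$ be a cocycle representing the corestriction of $r\in H^1(\Lambda,\Lambda_0)$. Its restriction to $\Lambda$ is $\sum_{g\in\Theta}grg^{-1}$ \cite[Ch.~III, \S9]{Br}, which is multiplication by $e$ on $\Lambda_0$. The homomorphism
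$$G_\pi\to V\times(\Lambda_0\rtimes\Theta),\qquad g\mapsto\big(f(g),(c(g),\pi(g))\big),$$
is therefore injective. Its image projects onto $V$ and meets the second factor in $e\Lambda_0$, so it has index $e^{k+1}$.
\end{proof}

For each $\pi$ with $k\geq0$, Lemma \ref{JZ} lets us compute a finite list containing every $\sigma$ up to conjugacy. For each $\sigma$ we compute presentations of all subgroups of index $e^{k+1}$ in $V\times(\mathbb Z^k\rtimes_\sigma\Theta)$ that project onto $V$. By Claim \ref{embed}, $G$ maps onto $V$ if and only if some $G_\pi$ is isomorphic to one of these subgroups. This is decidable, since Segal \cite{Seg} solved the isomorphism problem for polycyclic-by-finite groups.
\end{proof}

\end{document}
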